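\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\textnormal{op}}
\newcommand{\Fr}{\textnormal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\vectorize}{\operatorname{Vec}}

\begin{document}

\title{A Short Proof of Gaussian Approximation for\\ Covariance Matrices of Long-Range Dependent Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhai, Kolar and Wu proved a finite-sample Gaussian approximation for the largest entrywise error of the sample covariance matrix of a high-dimensional, long-memory Gaussian linear process.
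We give a short and self-contained proof of their theorem.
The entries of the error are quadratic forms in one Gaussian vector, and we compare them with their Gaussian counterparts by a single interpolation.
The test function is logistic, and integrating it by parts also supplies the required anti-concentration.
The time series is never truncated or cut into blocks, and no central limit, comparison or anti-concentration theorem is invoked.
The same argument gives a faster rate and admits a higher dimension for every value of the memory parameter.
\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that we observe $X_1,\dots,X_n\in\R^p$ from the Gaussian linear process
\begin{equation}\label{eq:process}
    X_i=\sum_{t=0}^\infty A_t\epsilon_{i-t},
\end{equation}
where the $A_t$ are $p\times d$ matrices and the $\epsilon_t$, $t\in\mathbb{Z}$, are independent $N(0,I_d)$ vectors.
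The dimension $p$ may far exceed $n$, and the coefficients need not be summable.
Write $\Sigma=\E[X_iX_i^\top]$ and $\hat\Sigma_n=n^{-1}\sum_{i=1}^nX_iX_i^\top$, put $S_n=n^{1/2}\vectorize(\hat\Sigma_n-\Sigma)$, and let $Z\sim N(0,\cov(S_n))$.
Confidence intervals that hold simultaneously for all entries of $\Sigma$ rest on the smallness of
\begin{equation}\label{eq:rho}
    \rho(n)=\sup_{u\in\R}\left|\PP(|S_n|_\infty\geq u)-\PP(|Z|_\infty\geq u)\right|.
\end{equation}
The main theorem of Zhai, Kolar and Wu \cite[Theorem 1]{ZKW} bounds $\rho(n)$ under long memory, with $\log p$ as large as a power of $n$ and no structure imposed on $\Sigma$.
The aim of this paper is to prove that theorem by elementary means.

Gaussian approximation for maxima of sums of independent vectors was developed in \cite{CCK13,CCK17,CCKK22} and carried over to short-memory time series in \cite{ZW17}.
The proof in \cite{ZKW} reduces the long-memory problem to the independent one.
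It passes to a martingale, then to an $m$-dependent sequence, and then to the conditionally independent triadic blocks of \cite{BLW14}.
It applies the central limit theorem of \cite{CCKK22} twice, and controls the intermediate errors by the Hanson--Wright inequality and by comparison and anti-concentration theorems for Gaussian maxima.

A second line of work starts from Gaussian integration by parts \cite{NP09,NPR10} and needs no independence.
Koike \cite{Koike19} used it to approximate maxima of Wiener functionals, including Gaussian quadratic forms, in terms of the expected fluctuation $\Delta$ of a Stein kernel.
His bound is of order $\Delta^{1/3}$, which here would give the rate $n^{-1/6}$; this is slower than the rate of \cite{ZKW} when the memory is short enough.
The order $\Delta^{1/2}$ was reached in \cite[Section 4]{CCKK22}, with the help of Nazarov's geometric inequality \cite{Nazarov03,CCK17N}.
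Nonlinear functionals of a scalar long-memory Gaussian sequence are treated in \cite{BK25}, under an invertibility assumption on the covariance matrix of the sum.
More recently, Gao and Zhang \cite{GZ26} and Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26} sharpened the rates for independent sums by working with a logistic approximation to the indicator of a rectangle.

We follow the second line, and prove all that we need from it.
There are three steps.
First, one integration by parts bounds the Gaussian mass of the region where the logistic function varies.
Second, this bound controls an interpolation between a vector of quadratic forms and its Gaussian counterpart.
Third, we note that temporal dependence affects the result only through the operator norms and variances of the forms, and we estimate these by summing autocovariances.
The only probabilistic tools are Gaussian integration by parts, Jensen's inequality, and the moment generating functions of $N(0,1)$ and $\chi_1^2$.

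Several of the ideas are borrowed.
The Stein kernel and its use for maxima of quadratic forms come from \cite{NP09,NPR10,Koike19}.
Conditioning on the non-Gaussian part of the interpolation to exploit the anti-concentration of the rest is from \cite{CCKK22}; the Stein-kernel theorem of that paper could be quoted in place of our Lemmas \ref{lm:boundary} and \ref{lm:interp} and the removal of the smoothing.
The logistic function is the one in \cite{GZ26}, and integrating its weights by parts is a familiar computation from Chatterjee's proof of the Sudakov--Fernique inequality \cite{Chatterjee05}.
Boundary estimates that avoid surface integrals are derived from logistic weights in \cite{CCKK26}, so we claim no priority for Lemma \ref{lm:boundary}.
Our contribution is to combine these ideas into a brief and complete proof of the theorem of \cite{ZKW}, and to obtain the better rates that result.

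\subsection{Organization of the Paper}

Section \ref{sec:overview} lists the assumptions and states the results, which are proved in Section \ref{sec:GA}.
Appendix \ref{app:useful} records three elementary facts, and Appendix \ref{app:proofs} proves the four lemmas of Section \ref{sec:GA}.

\subsection{Notation}

For a vector or matrix, $|\cdot|_\infty$ is the largest absolute entry.
The Euclidean, operator and Frobenius norms are $|\cdot|$, $|\cdot|_\op$ and $|\cdot|_\Fr$.
The map $\vectorize$ stacks the columns of a matrix, and the subscript $(s,t)$ picks the coordinate that came from row $s$ and column $t$.
Inequalities between vectors are coordinatewise, $\delta_{jl}$ is the Kronecker delta, and $\wedge$ and $\vee$ denote minimum and maximum.

\section{Overview}\label{sec:overview}

Let $\Gamma_k=\cov(X_i,X_{i-k})$ be the autocovariance matrix at lag $k$.
For the process \eqref{eq:process}, $\Gamma_k=\sum_{t\geq0}A_{t+k}A_t^\top$ and $\Gamma_{-k}=\Gamma_k^\top$ when $k\geq0$.

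\subsection{Technical Conditions}

We work under the two assumptions of \cite{ZKW}.
The first limits the length of the memory, and allows long-range dependence when $\beta\leq1$.

\begin{condition}\label{cond.A}
There are $\beta>3/4$ and $C_0>0$ such that, for all $t\geq0$, every row of $A_t$ has Euclidean norm at most $C_0(1\vee t)^{-\beta}$.
\end{condition}

The second keeps the limiting variance of each coordinate of $S_n$ away from zero.

\begin{condition}\label{cond.G}
There is $c_0>0$ such that, for every $s,t\in\{1,\dots,p\}$,
\[
    \sum_{k\in\mathbb{Z}}\left[(\Gamma_k)_{ss}(\Gamma_k)_{tt}+(\Gamma_k)_{st}(\Gamma_k)_{ts}\right]\geq c_0 .
\]
\end{condition}

\subsection{Main Results}

The following is Theorem 1 of \cite{ZKW}.

\begin{theorem}[Gaussian approximation for covariance]\label{thm:main}
Let Conditions \ref{cond.A} and \ref{cond.G} hold, let $pn\geq2$, and set $\tilde\beta=(4\beta-3)\wedge(2\beta-1)$.
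Then
\[
    \rho(n)\leq C\,\Psi(p,n),\qquad
    \Psi(p,n)=\frac{\log^{(5\tilde\beta+12)/(4\tilde\beta+8)}(pn)}{n^{\tilde\beta/(4\tilde\beta+8)}},
\]
where $C$ depends only on $C_0$ and $c_0$.
Hence $\rho(n)\to0$ whenever $\Psi(p,n)\to0$.
\end{theorem}

\begin{remark}
The case $p=n=1$ has to be left out because $\Psi(1,1)=0$.
The proof gives $C=C_*(1\vee C_0c_0^{-1/4})$ with an absolute constant $C_*$, so the bound is uniform in $\beta$.
\end{remark}

We deduce Theorem \ref{thm:main} from an inequality that requires neither stationarity nor the representation \eqref{eq:process}.
Define
\[
    R_n=\max_{s}\left|\cov\big(((X_1)_s,\dots,(X_n)_s)^\top\big)\right|_\op,
    \qquad
    \sigma_n^2=\min_{s,t}\var\big((S_n)_{(s,t)}\big).
\]

\begin{theorem}[Gaussian approximation under arbitrary dependence]\label{thm:general}
Let $X_1,\dots,X_n\in\R^p$ be centered and jointly Gaussian, and read $\Sigma$ as $\E\hat\Sigma_n$.
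If $\sigma_n>0$, then
\[
    \rho(n)\leq72\left(\frac{R_n^2\log^5(5p)}{n\sigma_n^2}\right)^{1/4}.
\]
\end{theorem}

For the linear process this yields more than Theorem \ref{thm:main}.

\begin{corollary}[Improved rates]\label{cor:rates}
Let Conditions \ref{cond.A} and \ref{cond.G} hold.
For a constant $C'$ depending only on $C_0$, $c_0$ and $\beta$,
\[
    \rho(n)\leq C'\log^{5/4}(5p)\times
    \begin{cases}
        n^{-1/4}, & \beta>1,\\
        n^{-1/4}\log(en), & \beta=1,\\
        n^{-(4\beta-3)/4}, & 3/4<\beta<1.
    \end{cases}
\]
\end{corollary}

\begin{remark}
For $\beta\neq1$, the exponent of $n$ improves from $\tilde\beta/(4\tilde\beta+8)$ to $(1\wedge\tilde\beta)/4$, and it suffices that $\log p=o(n^{(1\wedge\tilde\beta)/5})$.
At $\beta=0.9$, for example, the rate changes from $n^{-3/52}$ to $n^{-3/20}$, and the admissible dimension from $\log p=o(n^{1/25})$ to $\log p=o(n^{3/25})$.
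\end{remark}

\begin{remark}
Gaussian innovations are part of the setting of \cite[Theorem 1]{ZKW}, and our proof depends on them.
We do not address the extensions to other innovations that are sketched in \cite{ZKW}, nor the theorems there on the block bootstrap and the precision matrix.
\end{remark}

\section{Gaussian Approximation for Covariance Matrix}\label{sec:GA}

We first treat an arbitrary family of quadratic forms, and return to the time series at the end of the section.
Let $\xi$ be a finite-dimensional standard Gaussian vector, let $M_1,\dots,M_N$ be symmetric matrices, and define $F\in\R^N$ by
\begin{equation}\label{eq:forms}
    F_j=\xi^\top M_j\xi-\tr M_j,\qquad\text{where }\ 2|M_j|_\Fr^2=1\ \text{ and }\ |M_j|_\op\leq\kappa .
\end{equation}
Put $K=\cov(F)$ and $L=\log(9N)$, and let $G\sim N(0,K)$ be independent of $\xi$.

For smooth $\varphi:\R^N\to\R$ with bounded gradient, apply Gaussian integration by parts \eqref{eq:ibp} to $\E[\xi_i\,(M_j\xi)_i\,\varphi(F)]$ and sum over $i$.
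The gradient of $F_l$ with respect to $\xi$ is $2M_l\xi$, so
\begin{equation}\label{eq:stein}
    \E[F_j\varphi(F)]=\sum_{l=1}^N\E[\tau_{jl}\,\partial_l\varphi(F)],\qquad\text{where }\ \tau_{jl}=2\xi^\top M_jM_l\xi .
\end{equation}
Taking $\varphi(x)=x_l$ shows that $K_{jl}=\E\tau_{jl}=2\tr(M_jM_l)$.
In particular $K_{jj}=1$, and hence $K_{jl}\leq1$.
By \eqref{eq:ibp}, $G$ satisfies the same identity as $F$, with $K$ in place of $\tau$.
The discrepancy is measured by
\[
    \Delta=\E|\tau-K|_\infty .
\]

Our test function is a smooth version of the indicator of $\{x\leq0\}$.
For $\lambda>0$ and $x\in\R^N$, let
\[
    Q(x)=\sum_{j=1}^Ne^{\lambda x_j},\qquad f=\frac1{1+Q},\qquad\pi_j=e^{\lambda x_j}f,\qquad w=f(1-f).
\]
The weights $\pi_j$ are positive and sum to $1-f$.
Differentiation gives $\partial_lf=-\lambda f\pi_l$ and $\partial_l\pi_j=\lambda\pi_j(\delta_{jl}-\pi_l)$, and therefore
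\begin{equation}\label{eq:hessian}
    \sum_{j,l}|\partial_j\partial_lf|=\lambda^2f\sum_{j,l}\pi_l\,|2\pi_j-\delta_{jl}|\leq3\lambda^2w .
\end{equation}
Thus $f$ can bend only where $w$ is not small.
The first lemma shows that this region has little Gaussian mass, wherever the Gaussian is centered.
It plays the part of Nazarov's inequality.

\begin{lemma}[Anti-concentration]\label{lm:boundary}
For all $x\in\R^N$ and $r>0$,
\[
    \E\,w(x+rG)\leq\frac{\sqrt{2L}}{\lambda r}.
\]
\end{lemma}

Every point of the path from $G$ to $F$, other than $F$ itself, contains an independent multiple of $G$.
Lemma \ref{lm:boundary} therefore applies along the path, and it cancels one of the two factors $\lambda$ in \eqref{eq:hessian}.

\begin{lemma}[Interpolation]\label{lm:interp}
For all $x\in\R^N$,
\[
    |\E f(x+F)-\E f(x+G)|\leq3\lambda\sqrt{2L}\,\Delta .
\]
\end{lemma}

Each $\tau_{jl}$ is again a quadratic form, and its fluctuations are of order $\kappa$.

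\begin{lemma}[Concentration of $\tau$]\label{lm:kernel}
If $\kappa\sqrt L\leq1/8$, then $\Delta\leq6\kappa\sqrt L$.
\end{lemma}

The three lemmas are proved in Appendices \ref{app:boundary}--\ref{app:kernel}.
It remains to remove the smoothing, which takes only linear combinations of translates of $f$.

\begin{proposition}[Gaussian approximation for quadratic forms]\label{prop:forms}
Under \eqref{eq:forms}, for every $y\in\R^N$,
\[
    |\PP(F\leq y)-\PP(G\leq y)|\leq30\,\kappa^{1/2}L^{5/4}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:forms}]
We may assume $\kappa\sqrt L\leq1/8$, as otherwise the right side exceeds one.
For $c>0$, the function $f_c=1/(1+Q/c)$ is the translate of $f$ by $\lambda^{-1}\log c$ in every coordinate.
With $T=Q/N$, set
\[
    f^-=2f_{1/3}-f_1=\frac{1-Q}{(1+Q)(1+3Q)},\qquad
    f^+=2f_{3N}-f_N=1+\frac{T(1-T)}{(1+T)(3+T)} .
\]
We always have $f^-\leq1$ and $f^+\geq f_{3N}\geq0$.
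If $x\leq0$, then $T\leq1$ and $f^+(x)\geq1$.
If not, then $Q>1$ and $f^-(x)\leq0$.
Hence
\begin{equation}\label{eq:sandwich}
    f^-(x)\leq\mathbf{1}\{x\leq0\}\leq f^+(x).
\end{equation}
Since $f_N\geq f_1$ and $c\,\partial_cf_c=f_c(1-f_c)$ is a translate of $w$, Lemma \ref{lm:boundary} with $r=1$ gives
\[
    \E(f^+-f^-)(G-y)\leq2\,\E(f_{3N}-f_{1/3})(G-y)
    \leq2\int_{1/3}^{3N}\frac{\sqrt{2L}}{\lambda}\,\frac{dc}{c}=\frac{2L\sqrt{2L}}{\lambda}.
\]
By Lemmas \ref{lm:interp} and \ref{lm:kernel}, $|\E f^\pm(F-y)-\E f^\pm(G-y)|\leq9\lambda\sqrt{2L}\,\Delta\leq54\lambda\kappa\sqrt L\sqrt{2L}$.
Combining these two bounds with \eqref{eq:sandwich},
\[
    |\PP(F\leq y)-\PP(G\leq y)|\leq\sqrt{2L}\left(54\lambda\kappa\sqrt L+\frac{2L}{\lambda}\right).
\]
For $\lambda=L^{1/4}/(5\kappa^{1/2})$, the right side is $20.8\sqrt2\,\kappa^{1/2}L^{5/4}\leq30\,\kappa^{1/2}L^{5/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
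The whole sample is a centered Gaussian vector in $\R^{np}$.
We may therefore take $((X_1)_s,\dots,(X_n)_s)^\top=U_s\xi$ for $s=1,\dots,p$, with a common $\xi\sim N(0,I_{np})$ and deterministic matrices $U_s$.
Then $|U_s|_\op^2=|U_sU_s^\top|_\op\leq R_n$, and
\[
    (S_n)_{(s,t)}=\xi^\top M_{st}\xi-\tr M_{st},\qquad
    M_{st}=\frac{U_s^\top U_t+U_t^\top U_s}{2\sqrt n},\qquad|M_{st}|_\op\leq\frac{R_n}{\sqrt n}.
\]
Let $\sigma_{st}\geq\sigma_n$ be the standard deviation of $(S_n)_{(s,t)}$.
The $N=2p^2$ forms $\pm(S_n)_{(s,t)}/\sigma_{st}$ have unit variance, so they satisfy \eqref{eq:forms} with $\kappa=R_n/(\sigma_n\sqrt n)$.
Their Gaussian counterparts are $\pm Z_{(s,t)}/\sigma_{st}$, and $L=\log(18p^2)\leq2\log(5p)$.
Proposition \ref{prop:forms} with the thresholds $u/\sigma_{st}$ bounds $|\PP(|S_n|_\infty\leq u)-\PP(|Z|_\infty\leq u)|$ by $72\,\kappa^{1/2}\log^{5/4}(5p)$ for every $u$.
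Taking left limits in $u$ and passing to complements gives the same bound for $\rho(n)$.
\end{proof}

To apply Theorem \ref{thm:general} to the process \eqref{eq:process}, we only have to estimate $R_n$ and $\sigma_n$.
Let
\[
    a_t=(1\vee t)^{-\beta},\qquad h_k=\sum_{t=0}^ka_t,\qquad\gamma=\frac{\tilde\beta}{\tilde\beta+2}\in(0,1).
\]
In this notation, $\Psi(p,n)^4=n^{-\gamma}\log^{6-\gamma}(pn)$.
The next lemma is proved in Appendix \ref{app:memory}.

\begin{lemma}[Effect of temporal dependence]\label{lm:memory}
Let Conditions \ref{cond.A} and \ref{cond.G} hold.
There is an absolute constant $C_1$ such that, for all $n\geq1$,
\[
    R_n\leq8C_0^2h_n^2,\qquad h_n^4\leq C_1n^{1-\gamma},\qquad
    \sigma_n^2\geq c_0-C_1C_0^4\,n^{-\gamma}\left(1+\log n+\gamma^{-1}\right).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Psi=\Psi(p,n)$.
If $n\leq3$, then $\Psi^4\geq(\log2)^6/3$.
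Since $\rho(n)\leq1$, we may thus assume that $n\geq4$ and $\Psi\leq1$, in which case
\[
    n^{-\gamma}\log^5(pn)\leq\Psi^4\leq1 .
\]
This forces $n^\gamma\geq(\log4)^5>e$, that is, $\gamma^{-1}<\log n$.
Lemma \ref{lm:memory} then gives $\sigma_n^2\geq c_0-3C_1C_0^4\Psi^4$.

If $3C_1C_0^4\Psi^4>c_0/2$, then $\rho(n)^4\leq1<6C_1C_0^4c_0^{-1}\Psi^4$ and we are done.
Otherwise $\sigma_n^2\geq c_0/2$.
Theorem \ref{thm:general}, Lemma \ref{lm:memory} and $\log(5p)\leq2\log(pn)$ now yield
\[
    \rho(n)^4\leq72^4\,\frac{64C_1C_0^4\,n^{1-\gamma}\cdot2^5\log^5(pn)}{nc_0/2}\leq C_*^4\,\frac{C_0^4}{c_0}\,\Psi^4
\]
for an absolute constant $C_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
By Lemma \ref{lm:memory}, $\sigma_n^2\geq c_0/2$ for all $n\geq n_0(C_0,c_0,\beta)$.
For these $n$, Theorem \ref{thm:general} bounds $\rho(n)$ by a constant times $h_nn^{-1/4}\log^{5/4}(5p)$.
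The sum $h_n$ is of order $1$, $\log(en)$ and $n^{1-\beta}$ in the three cases.
The values $n<n_0$ are covered by enlarging $C'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ZKW}
P.~S. Zhai, M.~Kolar, and W.~B. Wu, ``Simultaneous inference for covariance and precision matrices of long-range dependent time series,'' \emph{IEEE Trans. Inf. Theory}, to appear; arXiv:2604.16219, 2026.

\bibitem{CCK13}
V.~Chernozhukov, D.~Chetverikov, and K.~Kato, ``Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors,'' \emph{Ann. Statist.}, vol.~41, pp.~2786--2819, 2013.

\bibitem{CCK17}
V.~Chernozhukov, D.~Chetverikov, and K.~Kato, ``Central limit theorems and bootstrap in high dimensions,'' \emph{Ann. Probab.}, vol.~45, pp.~2309--2352, 2017.

\bibitem{CCKK22}
V.~Chernozhukov, D.~Chetverikov, K.~Kato, and Y.~Koike, ``Improved central limit theorem and bootstrap approximations in high dimensions,'' \emph{Ann. Statist.}, vol.~50, pp.~2562--2586, 2022.

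\bibitem{ZW17}
D.~Zhang and W.~B. Wu, ``Gaussian approximation for high dimensional time series,'' \emph{Ann. Statist.}, vol.~45, pp.~1895--1919, 2017.

\bibitem{BLW14}
I.~Berkes, W.~Liu, and W.~B. Wu, ``Koml\'os--Major--Tusn\'ady approximation under dependence,'' \emph{Ann. Probab.}, vol.~42, pp.~794--817, 2014.

\bibitem{NP09}
I.~Nourdin and G.~Peccati, ``Stein's method on Wiener chaos,'' \emph{Probab. Theory Related Fields}, vol.~145, pp.~75--118, 2009.

\bibitem{NPR10}
I.~Nourdin, G.~Peccati, and A.~R\'eveillac, ``Multivariate normal approximation using Stein's method and Malliavin calculus,'' \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, vol.~46, pp.~45--58, 2010.

\bibitem{Koike19}
Y.~Koike, ``Gaussian approximation of maxima of Wiener functionals and its application to high-frequency data,'' \emph{Ann. Statist.}, vol.~47, pp.~1663--1687, 2019.

\bibitem{Nazarov03}
F.~Nazarov, ``On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure,'' in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math., vol.~1807. Springer, 2003, pp.~169--187.

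\bibitem{CCK17N}
V.~Chernozhukov, D.~Chetverikov, and K.~Kato, ``Detailed proof of Nazarov's inequality,'' arXiv:1711.10696, 2017.

\bibitem{BK25}
A.~Basse-O'Connor and D.~Kramer-Bang, ``Quantitative bounds for high-dimensional non-linear functionals of Gaussian processes,'' arXiv:2502.17718, 2025.

\bibitem{GZ26}
Z.~Gao and W.~Zhang, ``Cubic-root Gaussian approximation under unrestricted covariance,'' arXiv:2608.30221, 2026.

\bibitem{CCKK26}
V.~Chernozhukov, D.~Chetverikov, K.~Kato, and Y.~Koike, ``Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions,'' arXiv:2611.21474, 2026.

\bibitem{Chatterjee05}
S.~Chatterjee, ``An error bound in the Sudakov--Fernique inequality,'' arXiv:math/0510424, 2005.

\bibitem{LM00}
B.~Laurent and P.~Massart, ``Adaptive estimation of a quadratic functional by model selection,'' \emph{Ann. Statist.}, vol.~28, pp.~1302--1338, 2000.

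\end{thebibliography}

\appendices

\section{Useful Results}\label{app:useful}

\subsection{Gaussian Integration by Parts}

Let $Y$ be a centered Gaussian vector, possibly degenerate, and let $\varphi$ be a smooth function that grows at most polynomially, as does its gradient.
Then
\begin{equation}\label{eq:ibp}
    \E[Y_j\varphi(Y)]=\sum_l\cov(Y_j,Y_l)\,\E[\partial_l\varphi(Y)].
\end{equation}
This is ordinary integration by parts for a standard Gaussian vector, and the general case follows by a linear substitution.

\subsection{A Maximal Inequality}

Suppose that $\E e^{\pm zY_i}\leq e^v$ for some $z>0$ and all $i=1,\dots,m$.
Jensen's inequality gives $e^{z\E\max_i|Y_i|}\leq\E e^{z\max_i|Y_i|}\leq2me^v$, so
\begin{equation}\label{eq:max}
    \E\max_i|Y_i|\leq\frac{\log(2m)+v}{z}.
\end{equation}

\subsection{Exponential Moments of a Gaussian Quadratic Form}

Let $H$ be symmetric with eigenvalues $\nu_i$, and let $|z|\,|H|_\op\leq1/4$.
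Diagonalizing $H$, as in \cite{LM00}, gives
\begin{equation}\label{eq:mgf}
    \log\E e^{z(\xi^\top H\xi-\tr H)}=\sum_i\left[-z\nu_i-\tfrac12\log(1-2z\nu_i)\right]\leq2z^2|H|_\Fr^2 ,
\end{equation}
because $-x-\frac12\log(1-2x)=\sum_{k\geq2}(2x)^k/(2k)\leq x^2/(1-2|x|)\leq2x^2$ for $|x|\leq1/4$.

\section{Proof of Section \ref{sec:GA}}\label{app:proofs}

\subsection{Proof of Lemma \ref{lm:boundary}}\label{app:boundary}

Evaluate $f$, $w$ and the $\pi_j$ at $x+rG$.
By \eqref{eq:ibp}, and because $K_{jj}=1$ and $K_{jl}\leq1$,
\[
    \E\sum_jG_j\pi_j
    =\lambda r\,\E\Big[\sum_j\pi_j-\sum_{j,l}K_{jl}\pi_j\pi_l\Big]
    \geq\lambda r\,\E\big[(1-f)-(1-f)^2\big]=\lambda r\,\E w .
\]
The weights are positive with sum less than one, so the left side is at most $\E|G|_\infty$.
By \eqref{eq:max} with $z=\sqrt{2L}$ and $v=L$, this is at most $\sqrt{2L}$. \hfill$\square$

\subsection{Proof of Lemma \ref{lm:interp}}\label{app:interp}

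Let $W_\theta=x+F\sin\theta+G\cos\theta$ for $0\leq\theta\leq\pi/2$.
The derivatives of $f$ are bounded, so we may differentiate under the expectation.
Applying \eqref{eq:stein} conditionally on $G$ and \eqref{eq:ibp} conditionally on $\xi$, we find
\[
    \frac{d}{d\theta}\E f(W_\theta)
    =\sum_j\E\big[(F_j\cos\theta-G_j\sin\theta)\,\partial_jf(W_\theta)\big]
    =\sin\theta\cos\theta\sum_{j,l}\E\big[(\tau_{jl}-K_{jl})\,\partial_j\partial_lf(W_\theta)\big].
\]
Given $\xi$, both $\tau$ and $F$ are fixed.
So \eqref{eq:hessian} and Lemma \ref{lm:boundary} with $r=\cos\theta$ show that, for $\theta<\pi/2$,
\[
    \left|\frac{d}{d\theta}\E f(W_\theta)\right|
    \leq3\lambda^2\sin\theta\cos\theta\;\E\Big[|\tau-K|_\infty\,\E[w(W_\theta)\mid\xi]\Big]
    \leq3\lambda\sqrt{2L}\,\Delta\sin\theta .
\]
Integrating over $[0,\pi/2]$ proves the lemma. \hfill$\square$

\subsection{Proof of Lemma \ref{lm:kernel}}\label{app:kernel}

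We have $\tau_{jl}-K_{jl}=\xi^\top H\xi-\tr H$ with $H=M_jM_l+M_lM_j$.
By \eqref{eq:forms}, $|H|_\op\leq2\kappa^2$ and $|H|_\Fr\leq2|M_j|_\op|M_l|_\Fr\leq\sqrt2\,\kappa$.
For $z=\sqrt L/\kappa$, the hypothesis gives $z|H|_\op\leq1/4$, and \eqref{eq:mgf} yields $\E e^{\pm z(\tau_{jl}-K_{jl})}\leq e^{4L}$.
Since $\log(2N^2)\leq2L$, it follows from \eqref{eq:max} that $\Delta\leq6L/z=6\kappa\sqrt L$. \hfill$\square$

\subsection{Proof of Lemma \ref{lm:memory}}\label{app:memory}

The sequence $a_t$ is nonincreasing, so $ka_k\leq h_k$.
Since $2\beta-1>1/2$, we have $\sum_{t>k}a_t^2\leq2k^{1-2\beta}\leq2a_kh_k$ for $k\geq1$, and hence also $\sum_{t>0}a_t^2\leq3=3a_0h_0$.
By Condition \ref{cond.A} and the Cauchy--Schwarz inequality, for all $k\geq0$,
\begin{equation}\label{eq:Gamma}
    |\Gamma_{\pm k}|_\infty\leq C_0^2\sum_{t\geq0}a_ta_{t+k}\leq C_0^2\Big(a_kh_k+\sum_{t>k}a_t^2\Big)\leq4C_0^2a_kh_k .
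\end{equation}
The operator norm of a symmetric matrix is at most its largest absolute row sum.
Therefore $R_n\leq\sum_{|k|<n}|\Gamma_k|_\infty\leq8C_0^2h_n^2$, which is the first claim.

For the second, put $\mu=(1-\gamma)/4=1/(2\tilde\beta+4)$.
We show that $h_k\leq11k^\mu$ for all $k\geq1$.
If $\beta>2$, then $h_k<3$.
If $\beta\leq2$, then $\mu\geq1/10$ and $\beta\geq1-\mu$.
The last inequality is clear for $\beta\geq1$, and for $\beta<1$ it follows from $1-\beta=(1-\tilde\beta)/4$ and $(1-\tilde\beta)(\tilde\beta+2)\leq2$.
Thus $h_k\leq1+\sum_{t=1}^kt^{\mu-1}\leq1+k^\mu/\mu\leq11k^\mu$.

For the third, the formula for Gaussian fourth moments gives
\[
    \var\big((S_n)_{(s,t)}\big)=\sum_{|k|<n}\Big(1-\frac{|k|}{n}\Big)\left[(\Gamma_k)_{ss}(\Gamma_k)_{tt}+(\Gamma_k)_{st}(\Gamma_k)_{ts}\right].
\]
For $k\geq1$ we have $a_k^2h_k^2\leq h_k^4/k^2\leq11^4k^{-1-\gamma}$.
Take $C_1=64\cdot11^4$.
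By \eqref{eq:Gamma}, the series in Condition \ref{cond.G} converges absolutely and differs from the variance above by at most
\[
    4\sum_{k\geq1}\Big(1\wedge\frac kn\Big)|\Gamma_k|_\infty^2
    \leq C_1C_0^4\Big(\frac1n\sum_{k=1}^nk^{-\gamma}+\sum_{k>n}k^{-1-\gamma}\Big)
    \leq C_1C_0^4\,n^{-\gamma}\left(1+\log n+\gamma^{-1}\right),
\]
where the last step uses $k^{-\gamma}\leq n^{1-\gamma}/k$ for $k\leq n$.
The third claim now follows from Condition \ref{cond.G}. \hfill$\square$

\end{document}
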